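# Representations whose non-zero weights have multiplicity 1, and regular tori in classical groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Testerman–Zalesski classification of the irreducible representations of simple algebraic groups whose non-zero weights have multiplicity 1. It uses neither computer tables nor the earlier classification of modules with one-dimensional weight spaces; the restricted case of that classification is reproved along the way. We deduce which restricted irreducible representations give regular tori of classical groups.

## 1. Introduction

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $F$ of characteristic $p\ge0$, with maximal torus $T$. A torus of a simple group $H$ is *regular* if its centralizer is a maximal torus. If $G$ maps to a classical group $H$ and the image of $T$ is regular, then no non-zero weight of $G$ on the natural module is repeated. This led Testerman and Zalesski [TZ] to the following question.

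*Problem.* Find the irreducible $G$-modules in which every non-zero weight has multiplicity 1.

The modules in which *all* weights have multiplicity 1 were found by Seitz [Se, §6] and by Zalesskii and Suprunenko [ZS1]. The solution in [TZ] starts from their result. It proceeds by induction through subsystem subgroups, using nine quoted multiplicity calculations and Lübeck's tables [L]. We prove it directly, in the following form [TZ, Theorem 1.2].

**Theorem 1.1.** (1) *Let $\lambda\neq0$ be a $p$-restricted dominant weight. The non-zero weights of $L(\lambda)$ all have multiplicity 1 if and only if $\lambda$ appears in Table 1 or Table 2. The zero weight has multiplicity at most 1 for Table 1, and the stated multiplicity for Table 2.*

(2) *Let $\mu\ne0$ be a dominant weight such that the non-zero weights of $L(\mu)$ have multiplicity 1. Then either all weights of $L(\mu)$ have multiplicity 1, or $\mu=p^k\lambda$ with $\lambda$ in Table 2 and $k\geq 0$ (read $\mu=\lambda$ if $p=0$).*

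Two observations shorten the proof. First, the modules whose highest weight is a root can be treated together. For every other $\lambda$, the weight $\lambda-\gamma$ is non-zero for all roots $\gamma$, so the possibly repeated zero weight causes no trouble there. Second, a short commutator calculation (Lemma 2.2) shows that certain products of two root vectors must then kill the highest weight vector. This one relation controls the support of $\lambda$ in all types. Two small determinants supply the remaining congruences.

The application to regular tori is as follows; compare [TZ, Theorem 1.5].

**Theorem 1.2.** *Let $\lambda\ne0$ be $p$-restricted and $V=L(\lambda)$. Let $H$ be a simple classical group $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$ containing the image of $G$. This image contains a regular torus of $H$ if and only if either $\lambda$ is in Table 1, or $H$ has type $D$ and $\lambda$ is in Table 2 with zero weight multiplicity 2.*

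Table 2 differs from the March 2014 version of [TZ] in two places. We display the triality images of $2\omega_1$ for $D_4$, and the multiplicity for $(B_n,2\omega_1)$ is one less than that printed there. As a result, Theorem 1.2 includes a case absent from [TZ, Theorem 1.5], namely $B_3\to\mathrm{SO}_{26}$ with $\lambda=2\omega_1$ and $p=7$. The treatment of exceptional overgroups $H$ in [TZ] is independent of Theorem 1.1, and we do not revisit it.

Several ingredients are old. Lemma 2.1 is the familiar rank two calculation (compare [T, 1.35]). For simple roots, Lemmas 2.2 and 2.4 overlap with calculations in [Se, §6 and 8.6]. Lemma 4.1 is well known, and the truncated polynomial modules of Section 4 are those studied in [ZS1, ZS2]. The infinite families in Table 1 have characteristic 0 analogues in [BBL]. Our contribution is the use of Lemma 2.2 for arbitrary positive roots, and the resulting argument in Section 3.

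**Notation.** Roots and weights are labelled as in [B]. We take $n\ge3$ for $B_n$, $n\ge2$ for $C_n$ and $n\ge4$ for $D_n$. As in [TZ], we assume $p\neq2$ for $B_n$, since for $p=2$ this group is treated as $C_n$. Let $\Phi$ be the root system, $X$ the weight lattice, and $d\in\{1,2,3\}$ the ratio of the squared lengths of long and short roots. The symbol $\equiv$ denotes equality in $F$, and $[P]$ is 1 or 0 according as $P$ holds or not. For $p=0$, bounds such as $a<p$ and $p>d$ are regarded as true, and weights whose formula involves $p$ are omitted.

Throughout, $\lambda=\sum a_i\omega_i\ne0$ is $p$-restricted, $V=L(\lambda)$ has highest weight vector $v$, and $m(\nu)=\dim V_\nu$. Put $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$. The *support* of $\lambda$ is the set of nodes $i$ with $a_i\neq0$. We write $e_\alpha,f_\alpha,h_\alpha$ ($\alpha>0$) for the elements of a Chevalley basis. We use the following standard facts from [J, II.1–3, II.8] and [St].

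- **(S1)** If $\alpha-\beta\notin\Phi\cup\{0\}$, then $[e_\alpha,f_\beta]=0$. If $\alpha+\eta\in\Phi$, then $[e_\eta,f_{\alpha+\eta}]=\pm kf_\alpha$, where $k\le d$ is maximal with $\alpha+k\eta\in\Phi$.
- **(S2)** Multiplicities in $V$ are at most those in characteristic 0. The module $V$ is spanned by ordered monomials in the divided powers of the $f_\alpha$ applied to $v$, for any fixed order. It is also spanned by products of divided powers of simple root vectors applied to $v$. It has a non-degenerate symmetric form for which distinct weight spaces are orthogonal and $e_\alpha$ is adjoint to $f_\alpha$. So $m(\nu)$ is the rank of the Gram matrix of any spanning set of $V_\nu$.
- **(S3)** $V$ is irreducible for $\mathrm{Lie}(G)$ (Curtis). For $p>0$ and any dominant $\mu$, the module $L(\lambda+p\mu)$ is the tensor product of $V$ with the Frobenius twist of $L(\mu)$ (Steinberg).
- **(S4)** For $(G,p)=(F_4,2)$ or $(G_2,3)$, the irreducible module for the highest root is the pull-back, under a special isogeny, of that for the highest short root. For $(C_n,2)$, the module $L(\omega_n)$ is likewise the pull-back of the spin module of $B_n$.

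**Table 1.** Restricted highest weights with all multiplicities 1.

| $G$ | $\lambda$ |
|---|---|
| $A_n$ | $\omega_i$; $\ a\omega_1,\ a\omega_n$ $(1\le a<p)$; $\ c\omega_i+(p-1-c)\omega_{i+1}$ $(1\le i<n,\ 0\le c<p)$ |
| $B_n$ | $\omega_1,\ \omega_n$ |
| $C_n$ | $\omega_1$; $\ \omega_n$ if $n\le3$ or $p=2$; $\ \frac{p-1}2\omega_n$ and $\omega_{n-1}+\frac{p-3}2\omega_n$ if $p$ is odd |
| $D_n$ | $\omega_1,\ \omega_{n-1},\ \omega_n$ |
| $E_6$ | $\omega_1,\ \omega_6$ |
| $E_7$ | $\omega_7$ |
| $F_4$ | $\omega_4$ if $p=3$ |
| $G_2$ | $\omega_1$; $\ \omega_2$ if $p=3$ |

**Table 2.** Restricted highest weights for which zero is the only repeated weight.

| $G$ | $\lambda$ | conditions | $m(0)$ |
|---|---|---|---|
| $A_n$ | $\omega_1+\omega_n$ | $n\ge2$, $(n,p)\ne(2,3)$ | $n-[n+1\equiv0]$ |
| $A_3$ | $2\omega_2$ | $p\ne2,3$ | $2$ |
| $B_n$ | $\omega_2$ | | $n$ |
| $B_n$ | $2\omega_1$ | | $n-[2n+1\equiv0]$ |
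| $C_n$ | $2\omega_1$ | $p\ne2$ | $n$ |
| $C_n$ | $\omega_2$ | $n\ge3$, $(n,p)\ne(3,3)$ | $n-1-[n\equiv0]$ |
| $C_2$ | $2\omega_2$ | $p\ne2,5$ | $2$ |
| $C_4$ | $\omega_4$ | $p\ne2,3$ | $2$ |
| $D_n$ | $\omega_2$ | | $n-[p=2]\gcd(2,n)$ |
| $D_n$ | $2\omega_1$; also $2\omega_3,2\omega_4$ if $n=4$ | $p\ne2$ | $n-1-[n\equiv0]$ |
| $E_6$ | $\omega_2$ | | $6-[p=3]$ |
| $E_7$ | $\omega_1$ | | $7-[p=2]$ |
| $E_8$ | $\omega_8$ | | $8$ |
| $F_4$ | $\omega_1$ | | $4-2[p=2]$ |
| $F_4$ | $\omega_4$ | $p\ne3$ | $2$ |
| $G_2$ | $\omega_2$ | $p\ne3$ | $2$ |

## 2. Weight spaces near the highest weight

All roots named in this section are positive.

**Lemma 2.1.** *Let $\alpha-\beta\notin\Phi\cup\{0\}$, and let $w\ne0$ be a vector of weight $\mu$ killed by $e_\alpha$ and $e_\beta$. Put $a=\langle\mu,\alpha^\vee\rangle$, $b=\langle\mu,\beta^\vee\rangle$, $r=-\langle\beta,\alpha^\vee\rangle$ and $s=-\langle\alpha,\beta^\vee\rangle$. If $ab(as+br+rs)\not\equiv0$, then $m(\mu-\alpha-\beta)\ge2$.*

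*Proof.* Apply $e_\beta e_\alpha$ and $e_\alpha e_\beta$ to $f_\alpha f_\beta w$ and $f_\beta f_\alpha w$. The results are multiples of $w$, with coefficient matrix
$$\begin{pmatrix}(a+r)b&ab\\ ab&a(b+s)\end{pmatrix}.$$
Its determinant is $ab(as+br+rs)$. ∎

Call a triple $(\alpha,\eta,\beta)$ of positive roots, with $\alpha=\beta$ allowed, a *bridge* if the following hold:

- $\alpha+\eta$ and $\gamma=\alpha+\eta+\beta$ are roots;
- $\alpha+\beta$ and $\beta-\eta$ do not lie in $\Phi\cup\{0\}$;
- the constants in $[e_\eta,f_{\alpha+\eta}]=\pm k_1f_\alpha$ and $[e_\beta,f_\gamma]=\pm k_2f_{\alpha+\eta}$ are non-zero in $F$.

By (S1), the last condition is automatic if $p>d$. It also holds if $\eta$ and $\beta$ are long, or if $d=2$ and both $\alpha$ and $\alpha+\eta$ are short. Indeed, $k_1=k_2=1$ in these cases, because a root string in a long direction has at most two terms, and for $d=2$ a string of three roots has long ends.

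**Lemma 2.2.** *If $(\alpha,\eta,\beta)$ is a bridge and $f_\alpha f_\beta v\ne0$, then $m(\lambda-\gamma)\ge2$.*

*Proof.* Put $x=f_{\alpha+\eta}f_\beta v$ and $y=f_\gamma v$. As $e_\eta$ commutes with $f_\beta$, we have $e_\eta x=\pm k_1f_\alpha f_\beta v\ne0$. As $\gamma-\eta$ is not a root, $e_\eta y=0$. It remains to see that $y\neq0$. Now $e_\eta e_\beta y=\pm k_1k_2f_\alpha v$, and this is non-zero because $f_\beta f_\alpha v=f_\alpha f_\beta v\ne0$. ∎

To check the hypothesis $f_\alpha f_\beta v\neq0$ we use
$$e_\alpha f_\alpha v=\lambda_\alpha v,\qquad e_\alpha^2f_\alpha^2v=2\lambda_\alpha(\lambda_\alpha-1)v,\qquad e_\beta f_\alpha f_\beta v=\lambda_\beta f_\alpha v,\tag{1}$$
the last formula being valid when $\alpha-\beta\notin\Phi\cup\{0\}$. We also need the following.

**Lemma 2.3.** *If $p>d$ and $(\lambda,\delta)>0$ for a positive root $\delta$, then $f_\delta v\ne0$.*

*Proof.* This is clear if $\lambda_\delta\not\equiv0$, and so if $\delta$ is simple. Otherwise write $\delta=\delta'+\alpha_j$ with $\delta'$ a positive root. Then $(\lambda,\delta')>0$, for if not, $\lambda_\delta=a_j|\alpha_j|^2/|\delta|^2\not\equiv0$. By (S1), $e_{\alpha_j}f_\delta v$ is a non-zero multiple of $f_{\delta'}v$. Induction on the height finishes the proof. ∎

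**Lemma 2.4.** *Let $\lambda=a\omega_i$ with $a\ge2$. Suppose that $\alpha_i$ is the first simple root $\varepsilon_1-\varepsilon_2$ of a subdiagram of type $B_k$ $(k\ge2)$ or $D_k$ $(k\ge3)$. Put $N=2k+1$ or $2k$, respectively. Then*
$$m(\lambda-2\varepsilon_1)=\Big\lfloor\frac{N-1}2\Big\rfloor-[\,2a+N-4\equiv0\,].$$

*Proof.* Since $2\le a<p$, we have $2a(a-1)\not\equiv0$. The Lie algebra of the subdiagram is $\mathfrak{so}(U)$, where $U=\langle u_+,u_-\rangle\perp U_0$ has dimension $N$, and $u_\pm$ have weights $\pm\varepsilon_1$ with $u_+\cdot u_-=1$. Let $x\wedge y$ denote the map $w\mapsto(y\cdot w)x-(x\cdot w)y$. For $z,u\in U_0$ put $e(z)=u_+\wedge z$, $f(u)=u\wedge u_-$ and $h=u_+\wedge u_-$. Then $hv=av$, the algebra $\mathfrak{so}(U_0)$ kills $v$, and
$$[e(z),f(u)]=(z\cdot u)h+z\wedge u,\qquad [h,f(u)]=-f(u),$$
$$[z\wedge u,f(u')]=(u\cdot u')f(z)-(z\cdot u')f(u).$$
Hence $e(z)f(u)v=a(z\cdot u)v$ and
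$$e(z)f(u)f(u')v=(a-1)\big((z\cdot u)f(u')+(z\cdot u')f(u)\big)v+(u\cdot u')f(z)v.$$

By (S2), the weight space is spanned by the $\lfloor (N-1)/2\rfloor$ vectors $f(u)f(u')v$. Here $(u,u')$ runs over hyperbolic pairs of weights $\pm\varepsilon_j$ for $2\le j\le k$, together with $(u_0,u_0)$ for a unit vector $u_0$ of weight zero if $N$ is odd. Apply the corresponding operators $e(u')e(u)$. We find that, up to non-zero scalings of rows and columns, the Gram matrix is $a(D+J)$. Here $J$ is the all-ones matrix and $D$ is diagonal, with entry $a-1$ for each hyperbolic pair and $2(a-1)$ for $u_0$.

As $D$ is invertible and $J$ has rank 1, this matrix has corank at most 1. It is singular exactly when
$$1+\operatorname{tr}D^{-1}=\frac{2a+N-4}{2(a-1)}$$
vanishes. ∎

## 3. The possible highest weights

**Proposition 3.1.** *Suppose that the non-zero weights of $V$ have multiplicity 1 and that $\lambda$ is not a root. Then $\lambda$ appears in Table 1 or Table 2.*

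*Proof.* We have $m(\lambda-\gamma)\le1$ for every root $\gamma$. So Lemmas 2.2 and 2.1 give the following.

**(A)** $f_\alpha f_\beta v=0$ for every bridge $(\alpha,\eta,\beta)$.

**(B)** $\lambda_\alpha\lambda_\beta(s\lambda_\alpha+r\lambda_\beta+rs)\equiv0$ for positive roots $\alpha,\beta$ with $(\alpha,\beta)<0$ and $\alpha-\beta\notin\Phi$, where $r,s$ are as in Lemma 2.1.

A non-zero dominant weight involves every simple root. So in Lemma 2.4, the weight $\lambda-2\varepsilon_1$ is zero only if the subdiagram is the whole diagram and $a=2$. This gives a third condition.

**(C)** In the situation of Lemma 2.4, either the subdiagram is the whole diagram and $a=2$, or $N\le6$ and $2a+N-4\equiv0$.

**Step 1.** *The support is a single node or two adjacent nodes. If $p=2$, then $\lambda$ is a fundamental weight.*

Suppose that $\alpha,\beta$ are non-adjacent simple roots in the support, with $|\alpha|\le|\beta|$. Let $\eta$ be the sum of the simple roots strictly between them. Then $(\alpha,\eta,\beta)$ is a bridge. The condition on constants needs comment only for $C_n$ and $F_4$ with $p=2$, and there $\alpha$ and $\alpha+\eta$ are short. By (1), $f_\alpha f_\beta v\neq0$, contrary to (A).

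If $p=2$, two adjacent nodes are excluded by (B), since one of $r,s$ equals 1 and so $r+s+rs$ is odd.

**Step 2.** *If $d>1$, the coefficients $a_i$ of the short simple roots have sum at most 1.*

By Step 1 we may assume $p\ne2$. The sum $\sigma$ of the short simple roots is a short root, and $\lambda_\sigma$ is the sum in question. Let $\eta$ be the long simple root adjacent to a short one. Then $(\sigma,\eta,\sigma)$ is a bridge, with $k_1=1$ and $k_2=d-1$. By (A) and (1), $\lambda_\sigma\equiv0$ or $1$.

Two short nodes in the support would be adjacent, and (B) would give $\lambda_\sigma\equiv-1$. So there is at most one, whence $\lambda_\sigma<p$ and the claim follows.

**Step 3.** *If $p>d$, the support contains no long simple root whose coefficient in the highest root is at least 2.* (For $d=1$ all roots count as long.)

Suppose that $\beta$ is such a root. Choose a root $\gamma$ of least height among those with $\beta$-coefficient at least 2. By minimality, $\beta$ is the only simple root that can be subtracted from $\gamma$ to give a root. So $\delta=\gamma-\beta$ is a non-simple root with $\beta$-coefficient 1. Write $\delta=\alpha+\eta$ with $\alpha$ a positive root and $\eta$ simple.

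As $\beta$ is long, the $\beta$-string through $\gamma$ is $\{\delta,\gamma\}$, so $\eta\ne\beta$. Therefore $\alpha+\beta=\gamma-\eta$ is not a root, and $(\alpha,\eta,\beta)$ is a bridge. Moreover
$$\langle\alpha,\beta^\vee\rangle=-1-\langle\eta,\beta^\vee\rangle\le0.$$
Since $\alpha+\beta\notin\Phi$, it follows that $\alpha-\beta\notin\Phi\cup\{0\}$. Finally, $\alpha$ involves $\beta$, so $f_\alpha v\ne0$ by Lemma 2.3. Now (1) gives $f_\alpha f_\beta v\ne0$, contrary to (A).

We now read off the possibilities.

**Case $A_n$.** If the support is $\{i,i+1\}$, then (B) gives $a_i+a_{i+1}=p-1$. Otherwise $\lambda=a\omega_i$, and this is in Table 1 if $a=1$ or $i\in\{1,n\}$. In the remaining cases $\alpha_i$ is the first root of a subdiagram $D_3$. By (C), either $a=p-1$, or $n=3$ and $\lambda=2\omega_2$.

**Cases $D_n$ and $E_n$.** The nodes left by Step 3 are the minuscule ones, and no two of them are adjacent. So $\lambda=a\omega_i$ with $\omega_i$ minuscule. Each such node is the first node of a subdiagram $D_k$ with $k\ge4$. By (C), either $a=1$, or $G=D_n$ and $\lambda=2\omega_1$, up to triality when $n=4$.

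**Case $B_n$.** Steps 1–3 leave $\omega_n$ and $a\omega_1$, and (C) gives $a\le2$.

**Case $C_n$.** Steps 1 and 2 leave $\omega_{n-1}+b\omega_n$ and $b\omega_n$ with $b\ge1$, and $\omega_i$ with $i<n$.

For $\omega_{n-1}+b\omega_n$, condition (B) reads $2b+3\equiv0$, so $b=(p-3)/2$.

For $\omega_i$ with $2\le i\le n-2$, the bridge $(\varepsilon_{i-1}+\varepsilon_{i+2},\alpha_{i+1},\alpha_i)$ has $\lambda_\alpha=\lambda_\beta=1$, contrary to (A) and (1). For $\omega_{n-1}$ with $n\ge3$, apply (B) to $\alpha_{n-1}$ and $\varepsilon_{n-2}+\varepsilon_n$. This gives $p=3$, so $\lambda$ is in Table 1, as is $\omega_1$.

For $b\omega_n$ with $b\ge2$, apply (C) to the subdiagram $B_2$. Either $b=(p-1)/2$, or $n=b=2$.

Finally, $\omega_n$ is in Table 1 unless $n\ge4$ and $p\ne2,3$. In that case $w=f_{\varepsilon_{n-1}+\varepsilon_n}v$ is non-zero by (1), and has weight $\varepsilon_1+\dots+\varepsilon_{n-2}$. Take $\alpha=\varepsilon_{n-3}+\varepsilon_{n-1}$ and $\beta=\varepsilon_{n-2}-\varepsilon_{n-1}$. No weight of $V$ has a coordinate 2, so $e_\alpha w=e_\beta w=0$. Lemma 2.1 applies with $a=b=r=s=1$ and gives
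$$m(\varepsilon_1+\dots+\varepsilon_{n-4})\ge2\qquad(\lambda=\omega_n,\ n\geq4,\ p\neq2,3).\tag{2}$$
Hence $n=4$.

**Case $F_4$.** Steps 1–3 show that $\lambda$ is fundamental. As it is not a root, it is $\omega_2$ or $\omega_3$. The long roots
$$\alpha=\alpha_2+2\alpha_3+2\alpha_4,\qquad \eta=\alpha_1,\qquad \beta=\alpha_2+2\alpha_3$$
form a bridge with $\lambda_\alpha=\lambda_\beta=1$, contrary to (A) and (1).

**Case $G_2$.** Both fundamental weights are roots, so Steps 1–3 leave only $p=3$. Then (B), applied to the simple roots, gives $a_1^2a_2\equiv0$. With Step 2 this forces $\lambda=2\omega_2$. Now (B) fails for $\alpha_2$ and $3\alpha_1+\alpha_2$, since $2\cdot2\cdot5\not\equiv0$. ∎

## 4. The listed modules, and the proof of Theorem 1.1

**Lemma 4.1.** *If $\lambda$ is a root, then the non-zero weights of $V$ have multiplicity 1. Moreover, $m(0)$ is the rank over $F$ of the Cartan matrix of a set $I$ of simple roots. This set consists of the short simple roots if $d>1$ and either $\lambda$ is short or $p=d$. Otherwise it consists of all simple roots.*

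*Proof.* By (S2) and the characteristic 0 case, the non-zero weights are roots no longer than $\lambda$, each of multiplicity 1. If $\lambda$ is long and $p=d$, then $G$ is $F_4$ or $G_2$, as $\lambda$ is restricted, and (S4) reduces us to the short case. If $\lambda$ is long, $d>1$ and $p\ne d$, then short roots are weights too: by (1), $f_\alpha v\neq0$ for a short root $\alpha$ with $\lambda_\alpha=d$. So we may assume that $I$ is the set of simple roots which are weights. The Cartan integers of adjacent roots of $I$ are then non-zero in $F$.

Let $u_\alpha$ span $V_\alpha$ for $\alpha\in I$. By (S2), the vectors $f_\alpha u_\alpha$ span $V_0$. For distinct $\alpha,\beta\in I$ we have $f_\alpha u_\beta=0$, so
$$f_\alpha e_\alpha u_\beta=-\langle\beta,\alpha^\vee\rangle u_\beta.$$
Hence $e_\alpha u_\beta$ and $e_\beta u_\alpha$ both span $V_{\alpha+\beta}$ if $\alpha,\beta$ are adjacent. Otherwise both vanish. Since the diagram is a tree, we can scale the $u_\alpha$ so that always $e_\alpha u_\beta=-e_\beta u_\alpha$. Then
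$$e_\beta f_\alpha u_\alpha=f_\alpha e_\beta u_\alpha=-f_\alpha e_\alpha u_\beta=\langle\beta,\alpha^\vee\rangle u_\beta,$$
and also $e_\alpha f_\alpha u_\alpha=2u_\alpha$. So the Gram matrix of the $f_\alpha u_\alpha$ is the Cartan matrix of $I$, up to non-zero scalings of rows. ∎

*Proof of Theorem 1.1(1).* The ranks of the Cartan matrices modulo $p$ show that every restricted dominant root appears in Table 1 or Table 2, with the stated value of $m(0)$. Together with Proposition 3.1, this proves necessity. It remains to verify the entries that are not roots. Minuscule weights are immediate from (S2), and the other entries fall into four families.

(a) *Type $A_n$.* The group acts on $F[x_1,\dots,x_{n+1}]/(x_1^p,\dots,x_{n+1}^p)$. Distinct monomials of the same degree have distinct weights. For $0\le i\le n$, the monomial $(x_1\cdots x_i)^{p-1}x_{i+1}^c$ is a maximal vector of weight $(p-1-c)\omega_i+c\omega_{i+1}$, where $\omega_0=\omega_{n+1}=0$. So the corresponding irreducible module is a subquotient of a module with one-dimensional weight spaces. This covers all non-minuscule entries for $A_n$ in Table 1. For $p=0$, use symmetric powers and their duals.

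(b) *Type $C_n$, with $p$ odd.* The operators $x_ix_j$, $\partial_i\partial_j$ and $x_i\partial_j+\frac12\delta_{ij}$ give the oscillator representation of $\mathfrak{sp}_{2n}$ on $R=F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. Take $\partial_i\partial_j$ and $x_j\partial_i$ $(i<j)$ as the positive root vectors. Give the monomial $\prod x_i^{k_i}$ the degree $\sum(\frac{p-1}2-k_i)\varepsilon_i$. Then $R$ is an $X$-graded module with pieces of dimension at most 1, and the Cartan subalgebra acts through the grading.

The vectors $1$ and $x_n$ are killed by the positive root vectors. Their degrees are $\frac{p-1}2\omega_n$ and $\omega_{n-1}+\frac{p-3}2\omega_n$. Each generates a graded quotient of the Verma module of that highest weight $\lambda$. This Verma module has a unique graded simple quotient, which is $L(\lambda)$ by (S3). So $L(\lambda)$ is a graded subquotient of $R$.

(c) *The weight $\omega_n$ of $C_n$.* For $p=2$, use (S4). In characteristic 0 the character is $\Lambda^n-\Lambda^{n-2}$, formed from the natural module. So a weight with $2j$ zero coordinates has multiplicity $\binom{2j}j-\binom{2j}{j-1}$, which is $1,1,2$ for $j=0,1,2$. By (S2) this settles $n\le3$. Together with (2), it settles $n=4$ for $p\ne2,3$.

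(d) *The weight $2\varepsilon_1$ for $\mathfrak{so}_N$, with $N\ge5$.* This family includes $(C_2,2\omega_2)$, $(A_3,2\omega_2)$ and, by triality, the extra entries for $D_4$. The module is a subquotient of $S^2(F^N)$, whose non-zero weights have multiplicity 1. Lemma 2.4 gives $m(0)=\lfloor (N-1)/2\rfloor-[N\equiv0]$. ∎

*Proof of Theorem 1.1(2).* We may assume $p>0$. We first note that **no module in Table 1 has a non-zero weight in $pX$**. For the modules in (a), the weights pair with all coroots to give integers of absolute value less than $p$. For those in (b), the same is true of their coordinates. For the other entries of Table 1, every non-zero weight pairs to $\pm1$ with some coroot.

Frobenius twists preserve multiplicities, so we may suppose that $\mu=\lambda+p\mu'$ with $\lambda\ne0$ restricted. If $\mu'=0$, apply part (1). Otherwise $L(\mu)$ is the tensor product of $V$ with the twist of the non-trivial module $V'=L(\mu')$.

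A repeated weight of either factor, added to two different weights of the other, would give two different repeated weights of $L(\mu)$. So all weights of $V$ and $V'$ have multiplicity 1, and $\lambda$ is in Table 1. By the note above,
$$L(\mu)_0=\bigoplus_\nu V_{-p\nu}\otimes V'_\nu=V_0\otimes V'_0.$$
This space has dimension at most 1. ∎

## 5. Regular tori in classical groups

*Proof of Theorem 1.2.* Let $S$ be the image of $T$. The image of $G$ contains a regular torus of $H$ exactly when $S$ is regular. Choose a maximal torus $T_H\supseteq S$ of $H$. Then $S$ is regular if and only if no root of $H$ vanishes on $S$.

Suppose that $H$ has type $A$, $B$ or $C$. Every root is a difference of two $T_H$-weights of $V$, and every difference of distinct weights is a root or twice a root. Since the character group of $S$ is torsion-free, $S$ is regular exactly when all weights of $T$ on $V$ have multiplicity 1.

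Suppose that $H$ has type $D$. The weights are the $\pm\varepsilon_i$, and the roots are the $\pm\varepsilon_i\pm\varepsilon_j$ with $i\ne j$. The only coincidence permitted on $S$ is therefore $\varepsilon_i=-\varepsilon_i=0$, and for at most one $i$. So $S$ is regular exactly when the non-zero weights have multiplicity 1 and $m(0)\le2$.

In both cases Theorem 1.1(1) gives the result. ∎
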